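# Invariance principle and CLT for the spikes of large-dimensional Fisher matrices from arbitrary populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing limit theorems for spiked Fisher matrices require populations that are linear images of independent variables. Without such structure, even the first-order limit of a sample spiked eigenvalue is not determined by the covariance matrices. We introduce an affine invariant reweighting of the Fisher matrix that restores the invariance principle for independent pairs of observations with arbitrary joint laws and bounded marginal moments. When the dimension is proportional to the sample size, its spikes estimate the population spikes at rate $n^{-1/2}$, down to an explicit phase transition. We prove a central limit theorem (CLT) with an explicit, estimable variance. As applications, we obtain model-free confidence intervals for canonical correlations and for signal strengths. For Gaussian data, both the threshold and the variance are the classical ones.

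**Keywords:** Fisher matrix, spiked model, canonical correlation, phase transition, random matrix theory.

## 1. Introduction

Two-sample covariance problems, signal detection and multivariate regression all lead to the following model. Let $(x_k,y_k)$, $k\le n$, be independent pairs of vectors in $\mathbb R^p$, and put
$$S_1=\frac1n\sum_k x_kx_k^\top,\qquad S_2=\frac1n\sum_k y_ky_k^\top,\qquad \Sigma_j=\mathbb ES_j .$$
Two independent samples are included by setting one member of each pair to zero and rescaling the other. The goal is inference on the spikes, that is, the leading eigenvalues $\alpha_1\ge\alpha_2\ge\cdots$ of $\Sigma_1\Sigma_2^{-1}$, when $p$ is comparable to $n$. The usual tool is the Fisher matrix $F=S_1S_2^{-1}$.

For one sample, the spiked model goes back to Johnstone [11], and CLTs for its eigenvalues were proved in [1, 17]. For two samples, Wang and Yao [19] proved a CLT for finite-rank perturbations of the identity. Jiang, Hou, Bai and Li [10] allowed general spectra and eigenvectors, and showed that the limit law is invariant over a class of populations. Canonical correlations are treated in [2, 20], and spikes below the phase transition in [12].

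All these results concern Gaussian vectors or linear images of independent variables. Recent local laws [8, 14] allow dependent coordinates, but require concentration of quadratic forms, which fails for scale mixtures. General debiasing methods [4] avoid such structure, but take $p=o(n)$.

Some structure is indeed needed for $F$ itself. Take Gaussian samples of sizes $n_j=p/c_j$, with $\Sigma_1-\Sigma_2$ of finite rank. Multiply each observation of sample $j$ by an independent factor that equals $\sqrt{\kappa_j}$ with probability $1/\kappa_j$ and is zero otherwise, where $\kappa_2c_2<1$. The covariances do not change, but the sample sizes become about $n_j/\kappa_j$. By [19], a large spike $\alpha$ now produces a sample eigenvalue near
$$\frac{\alpha(\alpha-1+\kappa_1c_1)}{\alpha-1-\kappa_2c_2\alpha},\tag{1.1}$$
which depends on $\kappa_1$ and $\kappa_2$.

In this paper we show that the spikes can nevertheless be estimated with no model for the populations. We allow (a) any dependence among the coordinates and between $x_k$ and $y_k$, (b) a different law for each $k$, and (c) an unknown and arbitrarily ill-conditioned $\Sigma_2$. Each pair receives a $2\times2$ weight, determined by an equation that involves only the data. The reweighted spikes are root-$n$ consistent and, after an explicit correction, asymptotically normal. To our knowledge, this is the first such result for Fisher matrices or canonical correlations in the proportional regime.

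Several ideas come from earlier work. The weight equation is of the adaptive TAP type of Opper and Winther [16]. Leverage-dependent weights are used against inversion bias in [15]. Exchanging population mass for observations one at a time is the interpolation of Cheng and Montanari [6]; see also [5]. Our use of a potential follows the spirit of [3], and the block linearization is as in [13]. The new step is to choose the sequential weights so that the resolvent is a martingale, up to a negligible drift, for every population. A family of Volterra equations then replaces both concentration of quadratic forms and positivity, neither of which is available here.

Compared with [10], we need more moments, and we treat only real data and bounded spikes above the bulk. Our CLT is for simple spikes.

Section 2 gives the invariance principle and Section 3 the CLT. Section 4 contains the applications, and Section 5 the technical proofs.

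## 2. Invariance principle for the reweighted Fisher matrix

### 2.1. Phase transition for the spiked eigenvalues

The letters $c,C$ denote positive constants. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-b})$ for every $b$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $\|X\|\le n^\epsilon Y$ w.o.p. for every $\epsilon>0$. Here $\|\cdot\|$ is the operator norm. We write $O^F_\prec$ when the Frobenius norm is used, and $\langle\cdot,\cdot\rangle$ for the Frobenius inner product.

**Assumption 1.** The pairs are independent, $p<n$, and $\Sigma_2$ is positive definite. For each $q$ there is a constant $C_q$ such that, for all $k$ and $v$,
$$\|v^\top x_k\|_{L^q}+\|v^\top y_k\|_{L^q}\le C_q(v^\top\Sigma_2v)^{1/2}.$$

Our estimators are unchanged when all observations are multiplied by one invertible matrix. We therefore take $\Sigma_2=I$, and let $v_i$ be orthonormal eigenvectors of $\Sigma_1$ for the eigenvalues $\alpha_i$.

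Fix an integer $M$. For $0\le\theta<1/\alpha_{M+1}$, define
$$\Xi_k=\frac{y_ky_k^\top-\theta x_kx_k^\top}{n},\qquad \underline R=\sum_{i>M}\frac{v_iv_i^\top}{1-\theta\alpha_i},$$
$$\mathcal S(B)=\sum_k\mathbb E\,\Xi_kB\Xi_k,\qquad \mathcal T(B)=\underline R^{1/2}\mathcal S(\underline R^{1/2}B\underline R^{1/2})\underline R^{1/2}.$$
The map $\mathcal T$ is self-adjoint on symmetric matrices. Let $\rho(\theta)$ be its spectral radius.

**Assumption 2.** There is a constant $\lambda_*\ge\alpha_{M+1}+c$ such that $\rho(\theta)\le1-c$ for $0\le\theta\le1/\lambda_*$.

This is the model-free form of the condition $\psi'>0$ of [10], as the next proposition shows.

**Proposition 2.1.** *Consider two independent samples of sizes $n_1,n_2\ge cn$, with $p<n_2$, that satisfy Assumption 1. Suppose each observation is a linear image of independent standardized variables with bounded fourth moments. For $\lambda\ge\alpha_{M+1}+c$, let $\psi=f/g$, where*
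$$f(\lambda)=\lambda+\frac1{n_1}\sum_{i>M}\frac{\lambda\alpha_i}{\lambda-\alpha_i},\qquad g(\lambda)=1-\frac1{n_2}\sum_{i>M}\frac{\lambda}{\lambda-\alpha_i}.$$
*Then $\rho=\rho_0+O(1/n)$, where $\rho_0$ is nondecreasing, and $\rho_0(1/\lambda)<1$ if and only if $\psi'>0$ on $[\lambda,\infty)$.*

*Proof.* Quadratic forms in $B$ have variance $O(\|B\|_F^2)$. Hence
$$\langle B,\mathcal TB\rangle=\frac{\theta^2}{n_1}\langle B,\Sigma_1\underline R\rangle^2+\frac1{n_2}\langle B,\underline R\rangle^2+O(\|B\|_F^2/n).$$
Let $G$ be the Gram matrix of $\theta\Sigma_1\underline R/\sqrt{n_1}$ and $\underline R/\sqrt{n_2}$, and let $\rho_0=\|G\|$. The entries of $G$ are nonnegative and increase with $\theta$, and $\rho_0(0)<1$. Direct expansion gives $\det(I-G)=f'g-fg'$ at $\lambda=1/\theta$. ∎

### 2.2. Invariance principle theorem

Let $\tau=\operatorname{diag}(1,-1)$ and $a_k=n^{-1/2}(y_k,\sqrt\theta\,x_k)\in\mathbb R^{p\times2}$, so that $\Xi_k=a_k\tau a_k^\top$. Put $A_\theta=(a_1,\dots,a_n)$, and let the columns of $N_\theta$ be an orthonormal basis of $\ker A_\theta$.

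Let $\mathcal D$ be the space of block diagonal matrices with $n$ symmetric $2\times2$ blocks. Write $[X]$ for the block diagonal part of a $2n\times2n$ matrix $X$. A $2\times 2$ matrix such as $\tau$ also denotes the element of $\mathcal D$ with all blocks equal to it.

For $D\in\mathcal D$, let
$$\nu(\theta,D)=\#\{\text{positive eigenvalues of }N_\theta^\top DN_\theta\}-(n-p).$$
For invertible $D$, the matrix $N_\theta^\top DN_\theta$ is singular exactly when $\sum_ka_kD_k^{-1}a_k^\top$ is, so $D_k^{-1}$ acts as a weight for the $k$th pair. The unweighted count $\nu(\theta,\tau)$ is the number of eigenvalues of $F$ above $1/\theta$.

We choose the weights by solving
$$[\operatorname{Re}\mathcal G_\theta(D)]=\tau,\qquad \mathcal G_\theta(D)=N_\theta(N_\theta^\top DN_\theta+\mathrm i\eta)^{-1}N_\theta^\top,\qquad\eta=\theta n^{-1/3}.\tag{2.1}$$
Apart from the regularization $\eta$, this says that $D_k+a_k^\top(\sum_{l\ne k}a_lD_l^{-1}a_l^\top)^{-1}a_k=\tau$. Thus each weight cancels the leverage of its own observation. The derivative of the left side of (2.1) is $-\hat J$, where $\hat J(D')=[\operatorname{Re}(\mathcal G_\theta D'\mathcal G_\theta)]$.

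We select a solution as follows. Let $N_Y$ be an orthonormal basis of $\ker(y_1,\dots,y_n)$. Maximize the concave function
$$\log\det\big(N_Y^\top\operatorname{diag}(s)N_Y\big)-\sum_ks_k\tag{2.2}$$
over those $s\in\mathbb R^n$ for which the matrix is positive definite. The blocks $\hat D_k(0)=\operatorname{diag}(s_k,-1)$ solve (2.1) at $\theta=0$. Continue this solution in $\theta$ for as long as $\hat J$ is invertible, and define
$$\hat\alpha_i=1/\inf\{\theta:\nu(\theta,\hat D(\theta))\ge i\}.$$
Set $\hat\alpha_i=0$ if this is undefined. The construction uses neither $M$ nor $\lambda_*$.

**Theorem 2.1 (Invariance principle).** *Under Assumptions 1 and 2, w.o.p. the curve $\hat D(\theta)$ exists on $[0,1/\lambda_*]$, and*
$$\max_{i\le p}\big|\max(\hat\alpha_i,\lambda_*)-\max(\alpha_i,\lambda_*)\big|\prec n^{-1/2}.$$

Thus all spikes above $\lambda_*$ are recovered with their multiplicities, whatever the populations, and no spurious ones appear. The proof is in Section 5.4.

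## 3. CLT for the reweighted Fisher matrix

**Assumption 3.** The spike $\alpha=\alpha_i$ satisfies $\alpha\ge\lambda_*+c$ and $|\alpha-\alpha_j|\ge c$ for $j\ne i$.

With $v=v_i$ and $\theta=1/\alpha$, define
$$\sigma^2=\sum_k\operatorname{Var}(v^\top\Xi_kv)+2\langle Q,(I-\mathcal T)^{-1}Q\rangle,\qquad Q=\underline R^{1/2}\mathcal S(vv^\top)\underline R^{1/2}.\tag{3.1}$$
The first term is the fixed-dimensional variance. The second is the cost of the dimension.

The following statistics are evaluated at $\theta=1/\hat\alpha_i$ and $D=\hat D(\theta)$. Take a nonzero $\xi\in\ker A_\theta$ with $N_\theta^\top D\xi=0$, and write $\xi_k\in\mathbb R^2$ for its blocks. Put $\hat\phi=\hat J^{-1}[\xi\xi^\top]$, and scale $\xi$ so that $\langle\hat\phi,\iota\rangle=1$, where $\iota=\operatorname{diag}(0,1)$. With $G=\operatorname{Re}\mathcal G_\theta(D)$, let
$$\hat\beta=\sum_{j\ne k}\xi_j^\top\tau G_{jk}\tau G_{kj}\tau G_{jk}\tau\xi_k,\qquad\tilde\alpha=\hat\alpha_i(1-\hat\beta).\tag{3.2}$$

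To estimate $\sigma$, suppose the pairs form known groups of size at least $cn$, with a common law in each group. Let $t_k=\operatorname{tr}\tau\hat\phi_k$, let $\bar t_k$ be its average over the group of $k$, and put
$$\hat\sigma^2=\sum_k(t_k-\bar t_k)^2-2\sum_k\big\{(\xi_k^\top\tau\xi_k)^2-\xi_k^\top\hat\phi_k\xi_k\big\}.\tag{3.3}$$

**Proposition 3.1.** *Under Assumptions 1–3,*
$$\tilde\alpha/\alpha-1=-Z+O_\prec(n^{-2/3}).$$
*Here $Z$ is a sum of $n$ martingale differences that are $O_\prec(1/n)$ and have polynomially bounded moments. Their conditional variances sum to $\sigma^2+O_\prec(n^{-3/2})$. With groups as above, $\hat\sigma^2=\sigma^2+O_\prec(n^{-7/6})$.*

This is proved in Section 5.5.

**Theorem 3.1.** *Suppose Assumptions 1–3 hold and $n\sigma^2\ge c$. Then*
$$(\tilde\alpha/\alpha-1)/\sigma\Rightarrow\mathcal N(0,1).$$
*With groups as above, the same holds with $\hat\sigma$ in place of $\sigma$.*

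*Proof.* By Proposition 3.1, the increments of $Z/\sigma$ satisfy the Lindeberg condition, and their conditional variances sum to $1+o_P(1)$. The martingale CLT [9, Corollary 3.1] applies. The remainder is $o_P(\sigma)$, and $\hat\sigma/\sigma\to1$ in probability. ∎

**Remark 3.1.** The limit law depends on the populations only through their second and fourth moments. The intervals $\tilde\alpha(1\pm z\hat\sigma)$, with $z$ a normal quantile, require no knowledge of these moments.

## 4. Applications

### 4.1. Linear regression model

Let $(w_k,z_k)$ be i.i.d. centered vectors in $\mathbb R^{p_1}\times\mathbb R^{p_2}$, with $p=p_1+p_2$ and canonical correlations $r_1\ge r_2\ge\cdots$. The regression of $w$ on $z$ may be nonlinear and heteroscedastic. Roy's largest root is the sample version of $r_1^2/(1-r_1^2)$.

Take $x_k=(w_k,z_k)$ and $y_k=(w_k,-z_k)$. The spikes are then $\alpha_i=(1+r_i)/(1-r_i)$.

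**Corollary 4.1.** *Suppose all standardized linear marginals of $(w,z)$ have bounded moments of every order, and kurtosis at most $\kappa$. Suppose $r_1\le1-c$ and $r_{M+1}=0$. Then Assumptions 1 and 2 hold with $\lambda_*=(1+r_*)/(1-r_*)$, for every constant $r_*\in(0,1)$ such that $\kappa p/n\le(1-c)r_*^2$.*

*Proof.* Assumption 1 follows from $r_1\le1-c$. Since $\mathcal T$ preserves positivity, $\rho\le\|\mathcal T(I)\|$. The Cauchy–Schwarz inequality bounds this by $(\kappa p/n)(1+\theta)^2/(1-\theta)^2$. ∎

Now take Gaussian data, with $c_j=p_j/n$ and $r=(1-\theta)/(1+\theta)$. Up to $O(n^{-1/2})$, the map $\mathcal T$ acts on the span of the two coordinate projections, by the matrix
$$\begin{pmatrix}c_1&\sqrt{c_1c_2}/r^2\\ \sqrt{c_1c_2}/r^2&c_2\end{pmatrix}.$$
So the threshold is $r^4=c_1c_2/\{(1-c_1)(1-c_2)\}$. At a spike, $Q$ is $I/(rn)$ to leading order, and
$$n\sigma^2=4+\frac2{r^2}\cdot\frac{c_1+c_2-2c_1c_2+2c_1c_2r^{-2}}{(1-c_1)(1-c_2)-c_1c_2r^{-4}}+o(1).$$
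These are the threshold of [2] and the variance obtained by inverting its outlier map. Dropping the Gaussian model therefore costs nothing asymptotically when that model is true.

### 4.2. Signal detection

Consider a signal-bearing sample of size $n_1$ and an independent noise-only sample of size $n_2$, with $n_j\ge cn$ and $c_j=p/n_j$. Suppose $\Sigma_1-\Sigma_2$ is positive semidefinite of rank $M$.

Let $\kappa_j$ satisfy $\mathbb E(\zeta^\top B\zeta)^2\le\kappa_jp\|B\|_F^2$ for all symmetric $B$, where $\zeta$ is a whitened observation from population $j$. One may always take the largest kurtosis of a linear marginal. For the populations in (1.1), the best constants tend to the $\kappa_j$ used there.

**Corollary 4.2.** *Under Assumption 1, Assumption 2 holds for every constant $\lambda_*>1$ with*
$$\kappa_1c_1+\kappa_2c_2\lambda_*^2\le(1-c)(\lambda_*-1)^2 .$$

*Proof.* At $\theta=1/\lambda$, the matrix $\underline R$ is $\lambda/(\lambda-1)$ times a projection. Hence
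$$0\le\langle B,\mathcal TB\rangle\le\frac{\kappa_1c_1+\kappa_2c_2\lambda^2}{(\lambda-1)^2}\|B\|_F^2,$$
and this bound decreases in $\lambda$. ∎

**Remark 4.1.** When $\kappa_jc_j<1$, no affine invariant estimator can improve this threshold over the class. Take the populations in (1.1), with one spike, and condition on which observations vanish. The data are then Gaussian. An invariant statistic is a function of their row space, whose conditional law given the Fisher eigenvalues does not depend on the spike.

Johnstone and Onatski [12] prove that the eigenvalue laws with and without a subcritical spike are mutually contiguous. Here subcritical means $(\alpha-1)^2<\kappa_1c_1+\kappa_2c_2\alpha^2$. So no invariant estimator is consistent under both laws.

For Gaussian data, (3.1) gives $p\sigma^2=2(c_1+c_2-c_1c_2)/(1-\rho(1/\alpha))+o(1)$. This is the variance obtained by inverting the outlier map in [19].

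As a numerical illustration, take $c_1=0.2$, $c_2=0.5$ and $\alpha=20$, as in [10], and let $\kappa_1=\kappa_2=1.5$ in (1.1). The largest eigenvalue of $F$ tends to $96.5$, and the classical bias-corrected estimate tends to about $47$. Our estimate tends to $20$.

## 5. Technical proofs

### 5.1. A sequential resolvent

Fix $\theta\in[0,1/\lambda_*]$. All estimates are uniform in $\theta$ and in the indices. Let $\mathcal F_k$ be generated by the first $k$ pairs, let $\mathbb E_k=\mathbb E(\cdot\mid\mathcal F_k)$, and let $\Delta$ denote the increment from $k-1$ to $k$. Call $D\in\mathcal D$ *adapted* if $D_k$ is $\mathcal F_k$-measurable.

If $v$ and $X$ are independent of $a_k$, the conditional $L^q$ norms of $v^\top a_k$ and $a_k^\top Xa_k$ are at most $C_q|v|n^{-1/2}$ and $C_q\operatorname{tr}|X|/n$. In particular,
$$\|\mathcal S(X)\|\le C\operatorname{tr}|X|/n.\tag{5.1}$$

We repeatedly use the following consequence of truncation and the matrix Azuma inequality [18].

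**(M)** If adapted matrices $X_k\prec n^{-a}$ have polynomially bounded second moments, then $\mathbb E_{k-1}X_k\prec n^{-a}$, and all partial sums of $(1-\mathbb E_{k-1})X_k$ are $O_\prec(n^{1/2-a})$.

Put $U=(v_1,\dots,v_M)$, $\omega=1+\alpha_1/\lambda_*$ and $R=(I-\theta\Sigma_1+\omega UU^\top)^{-1}$. Then $cI\preceq R\preceq CI$, and $R^{1/2}-\underline R^{1/2}$ has rank $M$. By (5.1), replacing $\underline R$ by $R$ changes $\mathcal T$ by $O(n^{-1/2})$, $Q$ by $O(1/n)$ in Frobenius norm, and $\sigma^2$ by $O(n^{-3/2})$. We make this replacement.

For symmetric $B_*$, a Neumann series solves
$$B_0=B_*+\mathcal S(RB_0R),\tag{5.2}$$
with $\|B_0\|_F\le C\|B_*\|_F$. Then (5.1) gives $\|B_0\|\le C\|B_*\|$. Also $B_0\succeq0$ if $B_*\succeq0$.

Work in $\mathbb R^p\oplus\mathbb R^{2n}$. Let $e_k$ be the two coordinate columns of block $k$, and let $E=(e_1,\dots,e_n)$. We define auxiliary weights $D_k^\circ$ recursively. Let $\Gamma^k$ be the inverse, padded with zeros, of
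$$L^k=\begin{pmatrix}\omega UU^\top+\sum_{l>k}\mathbb E\Xi_l&(a_1,\dots,a_k)\\(a_1,\dots,a_k)^\top&-\operatorname{diag}(D_1^\circ,\dots,D_k^\circ)\end{pmatrix}.$$
Thus $\Gamma^0=R$. Given $L^{k-1}$, set
$$\tilde\Gamma_k=(L^{k-1}-\mathbb E\Xi_k)^{-1},\quad g_k=\tilde\Gamma_ka_k,\quad h_k=g_k-e_k,\quad D_k^\circ=\tau-a_k^\top g_k .$$
The new Schur complement is exactly $-\tau$. Therefore
$$\Gamma^k=\tilde\Gamma_k-h_k\tau h_k^\top,\qquad\tilde\Gamma_k=\Gamma^{k-1}+\mathbb E_{k-1}g_k\tau g_k^\top+O(\|\Gamma^{k-1}\|^3n^{-2}).\tag{5.3}$$
The remainder is $\mathcal F_{k-1}$-measurable, and the conditional expectation has norm $O(\|\Gamma^{k-1}\|^2/n)$.

Fix an integer $m\ge10$ and a constant $K$. Let $k_*$ be the first $k$ with $\operatorname{tr}(\Gamma^k)^{2m}>Kn$, and put $\Lambda=(Kn)^{1/(2m)}$. Every step up to $k_*$ is well defined. We set all resolvents to zero afterwards, which supplies the moment bounds needed in (M).

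Write $\gamma_k(v)=\tau g_k^\top v$, and define operators on $\mathcal D$ by
$$(\Theta D)_k=\tau D_k\tau,\qquad(\mathsf HD)_k=h_k^\top EDE^\top h_k,\qquad(\mathsf KD)_k=\sum_{l<k}a_k^\top g_l\tau D_l\tau g_l^\top a_k .$$
Both $\mathsf H-I$ and $\mathsf K$ are strictly block triangular.

**Lemma 5.1.** *Let $B_0$ be deterministic, symmetric and bounded, and let $D\prec1$ be adapted with polynomially bounded moments. Let $F_k$ be a symmetric $2\times2$ function of $a_k$ with bounded moments. Put*
$$B_k=B_0-\sum_{l\le k}\mathbb E\,a_l\tau F_l\tau a_l^\top,\qquad\mathbf B_k=B_k\oplus\operatorname{diag}(D_1,\dots,D_k,0,\dots,0),$$
*and $\Psi_k=g_k^\top\mathbf B_{k-1}g_k+D_k-F_k$. If $v\prec1$ is $\mathcal F_j$-measurable and supported on the first $p+2j$ coordinates, then for $j\le k\le k_*$,*
$$v^\top\Gamma^k\mathbf B_k\Gamma^kv=v^\top\Gamma^j\mathbf B_j\Gamma^jv+\sum_{j<l\le k}\gamma_l(v)^\top\Psi_l\gamma_l(v)+O_\prec(\Lambda^4n^{-1/2}).\tag{5.4}$$
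*Moreover, for $k\le k_*$,*
$$((I-\mathsf K)\Psi)_k=a_k^\top RB_0Ra_k+D_k-F_k+O_\prec(\Lambda^4n^{-1/2}).\tag{5.5}$$

*Proof.* Write $\gamma=\gamma_l(v)\prec\Lambda n^{-1/2}$. By (5.3), the vector $\Gamma^lv$ has new block $\gamma$. Its other coordinates change by $-(1-\mathbb E_{l-1})g_l\gamma+O_\prec(\Lambda^3n^{-2})$.

Expand the quadratic form. The linear term is a martingale difference of size $O_\prec(\Lambda^3/n)$. Up to $O_\prec(\Lambda^4n^{-3/2})$, the remaining terms are
$$\gamma^\top(g_l^\top\mathbf B_{l-1}g_l+D_l)\gamma-\mathbb E_{l-1}\gamma^\top F_l\gamma .$$
Summing and using (M) gives (5.4).

For (5.5), apply (5.4) from time $0$ to time $k-1$, with $v$ a combination of the columns of $a_k$. This is allowed because $a_k$ is independent of $\mathcal F_{k-1}$. Finally, use $g_k=\Gamma^{k-1}a_k+O_\prec(\Lambda^2/n)$. ∎

**Lemma 5.2.** *For each $m$ and sufficiently large $K$, w.o.p. $k_*>n$, and the Hilbert–Schmidt norms of $\mathsf H-I$ and $\mathsf K$ are at most $C$. In particular, $\max_k\|\Gamma^k\|\prec1$.*

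*Proof.* Solve (5.2) with $B_*=I$. In Lemma 5.1 take $D_k=\delta I$ and $F_k=a_k^\top RB_0Ra_k+2\delta I$. For a small constant $\delta$,
$$B_k\succeq I-2\delta(I+\theta\Sigma_1)\succeq\delta I .$$
Equation (5.5) reads $\Psi_k=(\mathsf K\Psi)_k-\delta I+o(1)$. Since $\mathsf K$ preserves positivity, induction gives $\Psi_k\preceq0$. Hence, w.o.p.,
$$\|h_k\|_F^2\le C(1+\|a_k\|^2),\qquad k\le k_*,\tag{5.6}$$
with $C$ independent of $K$.

Let $n_k=n^{-1}\operatorname{tr}(\Gamma^k)^{2m}$, and abbreviate $\tilde\Gamma=\tilde\Gamma_k$. The resolvent identity gives $\operatorname{tr}\tilde\Gamma^{2m}\le2n\,n_{k-1}$. Convexity of the trace and (5.3) give
$$\operatorname{tr}\tilde\Gamma^{2m}\le n\,n_{k-1}+2m\,\mathbb E_{k-1}\operatorname{tr}(\tau g_k^\top\tilde\Gamma^{2m-1}g_k)+o(1).$$

Next expand $\operatorname{tr}(\tilde\Gamma-h_k\tau h_k^\top)^{2m}$. The linear term is $-2m\operatorname{tr}(\tau g_k^\top\tilde\Gamma^{2m-1}g_k)\prec\Lambda$. By Hölder's inequality for the spectral measure, a term with $j\ge2$ factors $h_k\tau h_k^\top$ is at most
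$$C\|h_k\|_F^{2j-2}\operatorname{tr}\big(h_k^\top|\tilde\Gamma|^{2m-j}h_k\big)\le C\|h_k\|_F^{4m}\big(1+\operatorname{tr}a_k^\top\tilde\Gamma^{2m}a_k\big).$$
By (5.6), this is dominated by a variable that is $O_\prec(1)$ and has conditional mean at most $C(1+n_{k-1})$. Now (M) gives, w.o.p.,
$$n_k\le n_0+1+\frac Cn\sum_{l<k}(1+n_l),\qquad k\le k_* .$$
The constant does not depend on $K$. Gronwall's inequality shows that $k_*>n$ once $K$ is large. As $m$ is arbitrary, $\|\Gamma^k\|\prec1$.

The squared Hilbert–Schmidt norms are at most constant multiples of $\sum_k\sum_{j<k}\|e_j^\top g_k\|^4$ and $\sum_k\sum_{j<k}\|a_k^\top g_j\|^4$. The inner sums are $O_\prec(1/n)$. Their conditional means are at most $Cn^{-2}\operatorname{tr}\tilde\Gamma_k^4$ and $Cn^{-2}\sum_{j<k}\|g_j\|^4$. Both are $O(1/n)$ w.o.p., the second by (5.6). Apply (M). ∎

From now on, $\Lambda$ is absorbed into $\prec$. For $v,v'$ as in Lemma 5.1, (5.3) and (M) give
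$$v^\top(\Gamma^k-\Gamma^j)v'\prec n^{-1/2}.\tag{5.7}$$
Also $\Gamma^je_j=h_j\tau$. Hence $\mathcal G^\circ=-E^\top\Gamma^nE$ has diagonal blocks $\tau+O_\prec(n^{-1/2})$ and off-diagonal blocks $O_\prec(n^{-1/2})$. Likewise, $e_j^\top\Gamma^ku\prec n^{-1/2}$ for bounded deterministic $u\in\mathbb R^p$.

Let $J(D)=[\mathcal G^\circ D\mathcal G^\circ]$.

**Lemma 5.3.** *For the Frobenius norm on $\mathcal D$, we have $J=\mathsf H^*\Theta\mathsf H+O_\prec(n^{-1/2})$. The operators $\mathsf H$, $I-\mathsf K$ and $J$ have inverses of size $O_\prec(1)$, for both the Frobenius and the operator norm on $\mathcal D$. For adapted $D\prec1$ with polynomially bounded moments,*
$$(I-\mathsf K)\mathsf HD=D+O_\prec(n^{-1/2}).\tag{5.8}$$

*Proof.* Put $z_k=E^\top g_k$, whose blocks are $O_\prec(n^{-1/2})$. For any matrix $X$,
$$\|[XDz_k\tau z_k^\top]\|_F\prec n^{-1}\|X\|\,\|D\|_F .$$
By (5.3), the increment of the map $D\mapsto[E^\top\Gamma^kEDE^\top\Gamma^kE]$ is therefore the sum of three terms: a martingale difference of norm $O_\prec(1/n)$, an error $O_\prec(n^{-2})$, and
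$$D\mapsto[E^\top h_k\tau(\mathsf HD)_k\tau h_k^\top E].$$
The last terms sum to $\mathsf H^*\Theta\mathsf H$.

If $X$ is strictly triangular, the singular values of $I+X$ have product one, and their squares sum to the dimension plus $\|X\|_{\rm HS}^2$. Using $t\le e^{t-1}$ on all but the smallest gives
$$\|(I+X)^{-1}\|^2\le\exp(1+\|X\|_{\rm HS}^2).$$
Lemma 5.2 now yields the Frobenius bounds.

Each of $\mathsf H-I$, $\mathsf K$ and $J-\Theta$ maps the Frobenius norm to the operator norm with size $O_\prec(n^{-1/2})$. The resolvent identity then gives the operator norm bounds. Finally, (5.8) is (5.5) with $B_0=0$ and $F=0$. ∎

### 5.2. Fluctuation estimates

Fix a bounded deterministic $u\in\mathbb R^p$. Put $\gamma_k=\gamma_k(u)$ and $q_k=\gamma_k\gamma_k^\top$.

Let $T$ be either $E$ or a *ghost sample* $(a_1',\dots,a_n')$. A ghost sample consists of independent copies of one of the $a_k$, independent of the data and included in $\mathcal F_0$. In both cases $\|T\|\prec1$, by truncation and the matrix Chernoff bound [18]. Define
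$$r^k=T^\top\Gamma^ku,\qquad z_k=T^\top g_k,\qquad\zeta_k=z_k\gamma_k,$$
$$\mu^k=[r^0r^{0\top}]+\sum_{l\le k}[T^\top h_lq_lh_l^\top T],\qquad\chi^k=[r^kr^{k\top}]-\mu^k .$$
The blocks of $r^k$ and $z_k$ are $O_\prec(n^{-1/2})$, and $|\mathbb E_{k-1}\zeta_k|\prec1/n$. When $T=E$, the blocks $j\ge k$ of $\chi^k$ vanish. By (5.3),
$$\Delta\chi^k=-(1-\mathbb E_{k-1})[r^{k-1}\zeta_k^\top+\zeta_k(r^{k-1})^\top]+O^F_\prec(n^{-2}).\tag{5.9}$$
The main term is $O^F_\prec(1/n)$, and the conditional expectation in it is $O^F_\prec(n^{-3/2})$.

**Lemma 5.4.**

*(i) If $D^k=O^F_\prec(1)$ is $\mathcal F_{k-1}$-measurable with polynomially bounded moments, then all partial sums of $\langle D^k,\Delta\chi^k\rangle$ are $O_\prec(1/n)$.*

*(ii) We have $\pi_k:=z_k^\top(\Theta\chi^{k-1})z_k\prec n^{-3/2}$. Also $w^\top(\Theta\chi^k)w\prec n^{-3/2}$ for $w=T^\top\Gamma^ka_i$ and $k<i$.*

*(iii) Up to $O_\prec(n^{-3/2})$,*
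$$\sum_j(\operatorname{tr}\tau\chi^k_j)^2=2\langle\mu^k,\Theta\mu^k\rangle-2\langle\mu^0,\Theta\mu^0\rangle-2\cdot\mathbf 1_{T=E}\sum_{l\le k}\langle q_l,\tau q_l\tau\rangle .$$

*Proof.* (i) The predictable vector $D^kr^{k-1}$ has norm $O_\prec(n^{-1/2})$. Hence $(D^kr^{k-1})^\top z_k\gamma_k\prec n^{-3/2}$. Apply (5.9) and (M).

(ii) Let $a$ be a fixed combination of the columns of $a_i$, and adjoin $a_i$ to $\mathcal F_0$. Let $w^k,\gamma_k',\zeta_k',\chi'^k$ be the analogues of $r^k,\gamma_k,\zeta_k,\chi^k$ with $a$ in place of $u$. For $k<i$, the increment of $w^{k\top}(\Theta\chi^k)w^k$ is
$$\begin{aligned}\gamma_k'^\top\pi_k\gamma_k'&+\langle\Theta[w^{k-1}(w^{k-1})^\top],\Delta\chi^k\rangle+\langle\Theta\chi^{k-1},\Delta\chi'^k\rangle\\&+\langle[\zeta_k'\zeta_k'^\top],\Theta\Delta\chi^k\rangle+\langle\Delta\chi'^k,\Theta\Delta\chi^k\rangle .\end{aligned}$$
The second and third terms sum to $O_\prec(n^{-3/2})$, by (i). The fourth is $O_\prec(n^{-5/2})$. Up to the same error, the fifth is
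$$-2\,a^\top\big\{\Gamma^{k-1}T(\Theta\Delta\chi^k)z_k\big\}\gamma_k' .$$
The matrix in braces is $O_\prec(n^{-3/2})$ and independent of $a$. So the fifth term is also $O_\prec(n^{-5/2})$.

Taking $k=i-1$ gives $(I-\mathsf K)\pi\prec n^{-3/2}$. Lemma 5.3 now bounds $\pi$, and summing the increments gives the second claim.

(iii) In the increment of the left side, the term linear in $\Delta\chi^k$ sums to $O_\prec(n^{-3/2})$, by (i). Up to $O_\prec(n^{-5/2})$, the quadratic term is
$$4\langle\Theta[r^{k-1}(r^{k-1})^\top],[\zeta_k\zeta_k^\top]\rangle=4\langle\Theta\mu^{k-1},[\zeta_k\zeta_k^\top]\rangle+4\gamma_k^\top\pi_k\gamma_k .$$
By (ii), this equals the increment of the right side up to $O_\prec(n^{-5/2})$. ∎

In particular, for $T=E$ and adapted $D=O_\prec^F(1)$, part (i) gives $\langle D,\chi^n\rangle\prec1/n$.

### 5.3. The martingale, its variance and the bias

Unless a ghost sample is specified, take $T=E$ and write $r=r^n$, $\chi=\chi^n$ and $\mu=\mu^n=\mathsf H^*q$. Put
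$$\phi=(I-\mathsf K)\Theta q,\qquad\phi^*=J^{-1}[rr^\top],\qquad Z=\sum_k(1-\mathbb E_{k-1})\operatorname{tr}\tau\phi_k .$$
Then $\phi$ is adapted and $\phi\prec1/n$. Let $v=Ru$ and $b_k=a_k^\top vv^\top a_k$, and form $Q$ with this $v$.

**Lemma 5.5.** *We have*
$$\phi^*=\phi+\Theta\chi+O^F_\prec(1/n),\qquad\mathbb E_{k-1}\phi_k=\mathbb Eb_k+O_\prec(n^{-3/2}).\tag{5.10}$$
*Moreover, each of the following equals $\sum_k(\operatorname{tr}\tau\phi_k)^2+O_\prec(n^{-3/2})$:*
$$\sum_k(\operatorname{tr}\tau\phi_k^*)^2-2\sum_k\{(r_k^\top\tau r_k)^2-r_k^\top\phi^*_kr_k\},\tag{5.11}$$
$$\sum_k\mathbb E(v^\top\Xi_kv)^2+2\langle Q,(I-\mathcal T)^{-1}Q\rangle .\tag{5.12}$$

*Proof. Step 1.* We claim that, up to $O_\prec(n^{-3/2})$,
$$\mathsf H\phi=\Theta q,\qquad\mathsf H^*\chi=\chi,\qquad\mathsf H\Theta\chi=\Theta\chi .\tag{5.13}$$
The first relation follows from (5.8) with $D=n\phi$. For the second, each entry of $(\mathsf H^*-I)\chi$ pairs $\chi$ with an adapted matrix of Frobenius norm $O_\prec(n^{-1/2})$.

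For the third, block $k$ of the difference is $z_k^\top(\Theta\chi)z_k$. Split $\chi=\chi^{k-1}+\Delta\chi^k+(\chi-\chi^k)$. Bound the three pieces by Lemma 5.4(ii), (5.9) and Lemma 5.4(i), respectively.

Lemma 5.3 now gives $J(\phi+\Theta\chi)=\mu+\chi+O_\prec^F(1/n)$, which proves the first part of (5.10). By (5.13) and Lemma 5.4(i), up to $O_\prec(n^{-3/2})$,
$$\begin{aligned}\sum_k(\operatorname{tr}\tau\phi_k^*)^2&=\sum_k(\operatorname{tr}\tau\phi_k)^2+\sum_k(\operatorname{tr}\tau\chi_k)^2,\\ \sum_k(r_k^\top\tau r_k)^2&=\langle\mu,\Theta\mu\rangle+\langle\chi,\Theta\chi\rangle,\\ \sum_kr_k^\top\phi_k^*r_k&=\langle q,\Theta q\rangle+\langle\chi,\Theta\chi\rangle .\end{aligned}$$
Together with Lemma 5.4(iii), these prove the claim for (5.11).

*Step 2.* Put $\mu^*=b+\mathsf K\Theta q$, and take ghost copies of $a_k$. Up to $O_\prec(n^{-2})$, the triple $(b_k,\mu_k^*,\phi_k-b_k)$ is the same function of $a_k$ and the past as $(\mu_j^0,\mu_j^{k-1},\chi_j^{k-1})$ is of $a_j'$ and the past. By (M), averaging over $j$ approximates $\mathbb E_{k-1}$, with error $n^{-1/2}$ times the size of the summands.

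Lemma 5.4(i) for the ghosts therefore gives the second part of (5.10). Parts (i) and (iii) give
$$\mathbb E_{k-1}(\operatorname{tr}\tau\phi_k)^2=\mathbb E_{k-1}\{2\langle\mu_k^*,\tau\mu_k^*\tau\rangle-(\operatorname{tr}\tau b_k)^2\}+O_\prec(n^{-5/2}).\tag{5.14}$$

Block $i$ of $\mathsf K(\phi-b)$ is a sum over $k<i$ of terms of size $O_\prec(n^{-2})$. Given $a_i$, their conditional means are $O_\prec(n^{-5/2})$, by Lemma 5.4(ii) for the ghosts. Thus
$$(I-\mathsf K)\mu^*=b+\mathsf K(\phi-b)=b+O_\prec(n^{-3/2}).$$
By (5.8), $\mu^*=\mathsf Hb+O_\prec(n^{-3/2})$. Summing (5.14) and using Lemma 5.3,
$$\sum_k(\operatorname{tr}\tau\phi_k)^2=2\langle b,Jb\rangle-\sum_k\mathbb E(v^\top\Xi_kv)^2+O_\prec(n^{-3/2}).\tag{5.15}$$

*Step 3.* Solve (5.2) with $B_*=n\mathcal S(vv^\top)$, which is bounded by (5.1). In Lemma 5.1 take $D=nb$ and $F_k=nb_k+a_k^\top RB_0Ra_k$. Then $B_n=0$, and (5.5) gives $\Psi\prec n^{-1/2}$.

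Apply (5.4) to the columns of $e_j$, from time $j$ to time $n$. This gives $n(Jb)_j=\tau F_j\tau+O_\prec(n^{-1/2})$. Hence, by (M),
$$\langle b,Jb\rangle=\sum_k\mathbb E(v^\top\Xi_kv)^2+n^{-1}v^\top\mathcal S(RB_0R)v+O_\prec(n^{-3/2}).$$
Since $R^{1/2}B_0R^{1/2}=n(I-\mathcal T)^{-1}Q$, the second term is $\langle Q,(I-\mathcal T)^{-1}Q\rangle$. With (5.15), this proves the claim for (5.12). ∎

Let $\beta^k$ be the sum in (3.2), formed with $-E^\top\Gamma^kE$ and $r^k$ in place of $G$ and $\xi$. Put $\beta=\beta^n\prec n^{-1/2}$ and $\varepsilon=[\mathcal G^\circ]-\tau$.

**Lemma 5.6.** $\;u^\top\Gamma^nu+\langle\phi^*,\varepsilon\rangle=u^\top Ru-Z+\beta+O_\prec(1/n)$.

*Proof.* Let $\varepsilon^k=\sum_{l\le k}(1-\mathbb E_{l-1})[z_l\tau z_l^\top]$. By (5.3), $\varepsilon=\varepsilon^n+O_\prec(1/n)$ and
$$u^\top\Gamma^nu=u^\top Ru-\sum_k(1-\mathbb E_{k-1})\operatorname{tr}\tau q_k+O_\prec(1/n).$$
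Since $\phi$ is adapted,
$$\langle\phi,\varepsilon^n\rangle=\sum_k(1-\mathbb E_{k-1})\operatorname{tr}\tau(\mathsf H\phi-\phi)_k .$$
By (5.13), these two expressions sum to $u^\top Ru-Z+O_\prec(1/n)$. It remains to compare $\langle\Theta\chi,\varepsilon^n\rangle$ with $\beta$.

The increment of $\langle\Theta\chi^k,\varepsilon^k\rangle$ is
$$\langle\Theta\varepsilon^{k-1},\Delta\chi^k\rangle+(1-\mathbb E_{k-1})\operatorname{tr}\tau\pi_k+\langle\Theta\Delta\chi^k,\Delta\varepsilon^k\rangle .$$
The first two terms sum to $O_\prec(1/n)$, by Lemma 5.4. In the third, the parts containing a conditional expectation are $O_\prec(n^{-2})$, by (5.9) and the bound in the proof of Lemma 5.4(i). What remains is
$$-2\sum_{j<k}(r_j^{k-1})^\top\tau z_{kj}\tau z_{kj}^\top\tau z_{kj}\gamma_k,\qquad z_{kj}=e_j^\top g_k .$$
We have $e_j^\top\Gamma^ke_k=z_{kj}\tau$ and $r_k^k=\gamma_k$. So this expression equals, up to $O_\prec(n^{-2})$, the sum of the terms of $\beta^k$ that involve the new index $k$.

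We finally show that the changes in the old terms sum to $O_\prec(1/n)$. In coordinates, the old terms form boundedly many sums $\sum_{i\ne j}r_iX_{ij}X'_{ij}X''_{ij}r_j'$, whose factors are predictable and $O_\prec(n^{-1/2})$. Up to $O_\prec(n^{-2})$, the factors have centered increments of the forms $(1-\mathbb E_{k-1})z_i\gamma$ and $(1-\mathbb E_{k-1})z_iz_j$. A product containing $\ell$ increments thus contributes $O_\prec(n^{-(1+\ell)/2})$.

This is enough when $\ell\ge3$. For $\ell=1,2$, we gain a further factor $n^{-1/2}$ in each of the following cases.

- A conditional expectation occurs. Its entries have average absolute value $O_\prec(n^{-3/2})$, by the norm bound following (5.3).
- Some index carries exactly one factor $z$. Summing over that index first gives a linear form in $a_k$ with predictable coefficients.
- The term has the form $\sum_{i\ne j}(r_iz_iz_i')X_{ij}(z_jz_j'r_j')$. It is $O_\prec(n^{-2})$, because $\|X\|\prec1$.

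These cases are exhaustive. So the terms with $\ell\ge2$ are $O_\prec(n^{-2})$, and those with $\ell=1$ form a martingale difference of size $O_\prec(n^{-3/2})$. Apply (M). ∎

### 5.4. Proof of Theorem 2.1

Define
$$L_\theta(D)=\begin{pmatrix}\omega UU^\top&A_\theta\\A_\theta^\top&-D\end{pmatrix},\qquad\Gamma_\theta(D)=L_\theta(D)^{-1},\qquad W_\theta(D)=\omega^{-1}I-U^\top\Gamma_\theta(D)U,$$
and let $D^0_k(\theta)=\tau-a_k^\top Ra_k$. Then $\Gamma^n=\Gamma_\theta(D^\circ)$, and (5.7) gives $D^\circ-D^0\prec n^{-1/2}$.

Let $\mathcal B_\theta\subset\mathcal D$ be the operator norm ball about $D^0(\theta)$ of radius $n^{-1/2+\epsilon}$, with $\epsilon$ small. Estimates on this ball may lose a factor $n^{C\epsilon}$. We suppress it, since $\epsilon$ is arbitrary. Write $\mathcal G'=-E^\top\Gamma_\theta(D)E$ and $J_D=[\mathcal G'\,\cdot\,\mathcal G']$.

The resolvent identity, (5.7) and Lemma 5.3 give, on $\mathcal B_\theta$,
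$$\|\Gamma_\theta(D)\|+\|J_D^{-1}\|\prec1,\qquad[\mathcal G']=\tau+O_\prec(n^{-1/2}),$$
$$W_\theta(D)=\operatorname{diag}\Big(\frac{1-\theta\alpha_i}{\omega(\omega+1-\theta\alpha_i)}\Big)_{i\le M}+O_\prec(n^{-1/2}).\tag{5.16}$$

Let $P=E^\top\Gamma_\theta(D+\mathrm i\eta)U$. We claim that its row blocks are $O_\prec(n^{-1/2})$, and that $P^*P\succeq cI$ w.o.p.

For the first claim, take $D=D^0$ and $\Gamma=\Gamma_\theta(D^0+\mathrm i\eta)$. Deleting pair $j$ gives the resolvent $\Gamma^{(j)}=\Gamma-\Gamma e_j(e_j^\top\Gamma e_j)^{-1}e_j^\top\Gamma$. It is $O_\prec(1)$ and independent of $a_j$, and
$$e_j^\top\Gamma U=-(e_j^\top\Gamma e_j)\,a_j^\top\Gamma^{(j)}U\prec n^{-1/2}.$$
The resolvent identity extends this bound to the ball.

For the second claim, let $u$ be a unit vector in the span of $U$. Lemma 5.4(i) gives $|r|^2\ge\sum_k\operatorname{tr}q_k-o(1)$. Since $\Theta q\succeq\phi$, (5.10) shows that this is at least $|Ru|^2-o(1)$. A net over $u$ and the resolvent identity finish the claim.

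All these bounds hold simultaneously in $\theta$. Indeed, $L_\theta(D^0(\theta))$ is Hölder continuous with a polynomially bounded constant w.o.p., so a union bound over a fine grid suffices.

Let $L'$ be $L_\theta(D)$ with its upper left block replaced by zero. The lower right block of its inverse is $-N_\theta(N_\theta^\top DN_\theta)^{-1}N_\theta^\top$. The Woodbury formula therefore gives
$$\mathcal G_\theta(D)=-E^\top\Gamma_\theta(D+\mathrm i\eta)E-PW_\theta(D+\mathrm i\eta)^{-1}P^\top .$$
If $\theta\alpha_1\le1/2$, the inverse of $W_\theta$ is bounded, by (5.16). In particular, $L'$ is invertible at $\theta=0$, so $A_\theta$ has rank $p$. If $\theta\alpha_1>1/2$, then $\operatorname{Im}W_\theta=-\eta P^*P$ bounds the inverse by $Cn^{1/3}$. It follows that
$$\operatorname{Re}\mathcal G_\theta(D)=\mathcal G'+O_\prec(n^{-2/3})\ \text{ entrywise},\qquad\hat J=J_D+O_\prec(n^{-1/6}).\tag{5.17}$$
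The second bound holds for the operator norm on $\mathcal D$, because the rows of the finite-rank term have norm $O_\prec(n^{-1/6})$. By self-adjointness, it also holds for the Frobenius norm.

Consequently, $D\mapsto D+J_{D^0}^{-1}([\operatorname{Re}\mathcal G_\theta(D)]-\tau)$ is a contraction of $\mathcal B_\theta$. Equation (2.1) has a unique solution there. This solution is continuous in $\theta$, has invertible $\hat J$, and lies within $O_\prec(n^{-1/2})$ of $D^0(\theta)$.

Next we count eigenvalues. In the sequential construction, subtracting $\mathbb E\Xi_k$ does not change the inertia, and each new block adds one eigenvalue of each sign. So $L_\theta(D)$ has $n$ negative eigenvalues on $\mathcal B_\theta$.

By additivity of inertia under Schur complements, the number of negative eigenvalues of $L'$ is $n$ plus that of $W_\theta(D)$. It is also $p$ plus the number of positive eigenvalues of $N_\theta^\top DN_\theta$. Hence
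$$\nu(\theta,D)=\#\{\text{negative eigenvalues of }W_\theta(D)\}.\tag{5.18}$$

At $\theta=0$, the map $D\mapsto\tau D\tau$ preserves both the equation and the ball. So the solution is diagonal, and its second entries equal $-1$. By (5.16) and (5.18), $\nu=0$, which means that $N_Y^\top\operatorname{diag}(s)N_Y$ is positive definite. Thus $s$ is a nondegenerate critical point of the concave function (2.2), and hence its unique maximizer.

The curve we have constructed is therefore $\hat D$. The theorem follows from (5.16) and (5.18). ∎

### 5.5. Proof of Proposition 3.1

Apply Sections 5.1–5.3 at $\theta_0=1/\alpha$ with $u=\omega v_i$. Then $Ru=v_i$ and $u^\top Ru=\omega$. The assertions about $Z$ follow from (5.10), (5.12) and (M). By (5.10) and Lemma 5.4(i),
$$\langle\phi^*,\iota\rangle=\theta_0\,v_i^\top\Sigma_1v_i+O_\prec(n^{-1/2})=1+O_\prec(n^{-1/2}).\tag{5.19}$$

Let $\theta=\theta_0(1+t)$ with $|t|\le n^{-1/2+\epsilon}$. Put $I_t=\operatorname{diag}(1,\sqrt{1+t})$ and $D'=I_t^{-1}\hat D(\theta)I_t^{-1}$. Since $A_\theta=A_{\theta_0}I_t$,
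$$\Gamma_{\theta_0}(D')=(I\oplus I_t)\,\Gamma_\theta(\hat D(\theta))\,(I\oplus I_t).$$
So the two matrices $W$ coincide, and (5.17) gives
$$-[E^\top\Gamma_{\theta_0}(D')E]=\tau-t\iota+O_\prec(n^{-2/3}).$$
Suppressing factors $n^{C\epsilon}$ as before, we have $D'-D^\circ\prec n^{-1/2}$. Taylor expansion at $D^\circ$ yields
$$D'-D^\circ=J^{-1}(\varepsilon+t\iota)+O_\prec(n^{-2/3}),$$
$$u^\top\Gamma_{\theta_0}(D')u=u^\top\Gamma^nu+\langle\phi^*,\varepsilon+t\iota\rangle+O_\prec(n^{-2/3}).$$
By Lemma 5.6 and (5.19), uniformly in $t$,
$$\omega^2W_{ii}=Z-\beta-t+O_\prec(n^{-2/3}).$$

By (5.16) and Assumption 3, $W$ has exactly one eigenvalue near zero, and it equals $W_{ii}+O_\prec(1/n)$. Exactly $i-1$ of the other eigenvalues are negative. Thus (5.18) gives
$$\hat\alpha_i/\alpha-1=\beta-Z+O_\prec(n^{-2/3}).\tag{5.20}$$

At $\theta=1/\hat\alpha_i$, the kernel of $W$ is spanned by a vector $w$ within $O_\prec(n^{-1/2})$ of the $i$th coordinate vector. The kernel of $L'$ is spanned by $\Gamma_\theta(\hat D)Uw$. So $\xi$ is a multiple of $r+O_\prec(n^{-1/2})$, where the error is in Euclidean norm. By (5.17) and (5.19), the normalization makes this multiple $\pm1+O_\prec(n^{-1/6})$.

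It follows that $\hat\phi=\phi^*+O^F_\prec(n^{-2/3})$ and that the blocks of $\xi$ are $O_\prec(n^{-1/2})$. By (5.10), the group averages are $\bar t_k=\mathbb E\,v_i^\top\Xi_kv_i+O_\prec(n^{-7/6})$. Comparing (3.3) with (5.11) and (5.12) now gives $\hat\sigma^2=\sigma^2+O_\prec(n^{-7/6})$.

Finally, $G-\mathcal G^\circ$ is the sum of a matrix of norm $O_\prec(n^{-1/2})$ and a matrix with entries $O_\prec(n^{-2/3})$. Its entries are therefore $O_\prec(n^{-1/2})$, with average absolute value $O_\prec(n^{-2/3})$. Replacing the factors in (3.2) one at a time gives $\hat\beta=\beta+O_\prec(n^{-2/3})$. Together with (5.20), this completes the proof. ∎
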